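\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\fnorm}[1]{\norm{#1}_{\mathrm{F}}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

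\title{The Query Length of One-Query Unitary Synthesis:\\
A Sharp Bound via Gaussian Matrices and the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unitary synthesis problem, a fixed quantum circuit must implement an arbitrary $N\times N$ unitary with the help of a Boolean oracle that depends on the unitary. One query is enough if it is long enough to download the whole matrix, which takes order $N^2$ bits. Lombardi, Ma, and Wright (2024) proved that a single query must have length at least of order $N$.

This paper closes the quadratic gap. A circuit with one query of length $\ell$ implements a Haar-random unitary with expected fidelity $O(\sqrt{\ell+\log N}/N)$, however large its workspace. At constant error, the optimal length is therefore $\Theta(N^2)$, and the same is true of the total length of any number of parallel queries. We also show that the optimal length falls to $\Theta(N)$ for circuits that make two adaptive queries and restore their workspace. The main step is a norm bound for a Gaussian matrix in which the logarithmic factor of the matrix Khintchine inequality is replaced by its square root.

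\medskip\noindent
\emph{Keywords:} unitary synthesis, query complexity, matrix Khintchine inequality, Fock space, Jucys--Murphy element.
\end{abstract}

\section{Introduction}

A basic question in quantum complexity is how far the task of applying a unitary can be reduced to the task of evaluating a classical function. Aaronson and Kuperberg~\cite{AK07} gave the question a precise form. They asked for one circuit that can implement every unitary on $n$ qubits, once it is supplied with a suitable Boolean oracle. Throughout, $N=2^n$ is the dimension.

When many adaptive queries are allowed, the problem now has an efficient solution. Rosenthal~\cite{Ros21} used about $\sqrt N$ queries. A recent preprint of OpenAI~\cite{Ope26} uses polynomially many in $n$, and Berry, Rawat, Simon, and Low~\cite{BRSL26} reduce the count to $O(n)$. In all three constructions, each query has length polynomial in $n$.

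With very few queries, the known circuits need long ones, and the length becomes the quantity to determine. This has been unresolved even for a single query. A folklore circuit uses order $N^2$ bits, while Lombardi, Ma, and Wright~\cite{LMW24} show that order $N$ bits are necessary. Nehoran, Slote, and Yuen~\cite{NSY26} reach a length close to $N$ with three phase queries, so it is natural to ask whether one query can do the same.

We prove that it cannot. The folklore circuit is optimal up to a constant factor. The proof reduces the question to the spectral norm of a Gaussian matrix, for which the usual concentration inequalities give only the order $N$. The additional factor of $N$ comes from a permutation symmetry in the moments of that matrix.

\subsection{Circuits with One Query}\label{sec:model}

We place no restriction on the gates or on the size of the workspace. A \emph{one-query circuit with $M$ addresses} consists of
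\begin{itemize}
\item an isometry $R:\C^N\to\cH$, which describes the computation before the query;
\item mutually orthogonal projectors $P_1,\dots,P_M$ on $\cH$ that sum to the identity;
\item an isometry $W:\cH\to\C^N\otimes\cJ$, which describes the computation after the query.
\end{itemize}
An oracle is a list $\phi=(\phi_1,\dots,\phi_M)$ of complex numbers with modulus one. It acts as
\[
D(\phi):=\sum\nolimits_{a}\phi_aP_a .
\]
The circuit applies $WD(\phi)R$ and discards the register $\cJ$. We write $\Lambda_\phi$ for the resulting channel. Only $\phi$ may depend on the target unitary.

A Boolean query of \emph{length} $\ell$ is the map $|x,y\rangle\mapsto|x,y\oplus f(x)\rangle$ for a function $f:\{0,1\}^\ell\to\{0,1\}$. It is diagonal when $y$ is expressed in the Hadamard basis, so it fits the model with $M=2^{\ell+1}$. In the same way, $t$ parallel queries of length $\ell$ fit the model with $M=2^{t(\ell+1)}$. Randomness and intermediate measurements can be purified.

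We measure success by the \emph{entanglement fidelity}. For an orthonormal basis $\{z_i\}$ of $\cJ$, it is
\begin{equation}\label{eq:fid}
\begin{aligned}
F(\phi,U)&:=\frac1{N^2}\sum\nolimits_i\abs{\tr\big(U^*(I\otimes z_i^*)WD(\phi)R\big)}^2\\
&\phantom{:}=\frac1{N^2}\max_{\norm z=1}\abs{\tr\big(U^*(I\otimes z^*)WD(\phi)R\big)}^2 .
\end{aligned}
\end{equation}
This is the overlap of the actual output with the ideal output when the input is half of a maximally entangled state. In particular,
\begin{equation}\label{eq:diamond}
\norm{\Lambda_\phi-U(\cdot)U^*}_\diamond\le\varepsilon
\quad\Longrightarrow\quad F(\phi,U)\ge1-\varepsilon/2 .
\end{equation}
A circuit \emph{synthesizes all unitaries with error $\varepsilon$} if the left-hand condition can be met for every $U$.

\subsubsection{Example: Downloading the Matrix}\label{sec:folklore}

Here is the folklore circuit, as described in~\cite{LMW24,NSY26}. By a volume estimate, the unitary group has an $(\varepsilon/2)$-net in the spectral norm with at most $(C/\varepsilon)^{2N^2}$ points. Let the string $s$ name a net point close to $U$, and define $f(x)=s\cdot x\bmod2$. The Bernstein--Vazirani algorithm~\cite{BV97} recovers $s$ from one query, and the circuit then applies the unitary that $s$ names. For fixed $\varepsilon$, the query has length $O(N^2)$.

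In this circuit the query never touches the input state. One might expect to gain something by letting the two interact.

\subsection{The Performance of One-Query Circuits}

Our main result limits what any such interaction can achieve.

\begin{theorem}[Fidelity of a One-Query Circuit]\label{thm:one}
Fix a one-query circuit with $M$ addresses, acting in dimension $N\ge2$. Let $U$ be a Haar-random $N\times N$ unitary. Then
\[
\E\max_\phi F(\phi,U)\le 280\,\frac{\sqrt{\lceil\log(MN)\rceil}}{N}.
\]
\end{theorem}

We prove Theorem~\ref{thm:one} in Section~\ref{sec:special}. The constant has not been optimized.

\subsubsection{Query Length Bound}

Combine Theorem~\ref{thm:one} with~\eqref{eq:diamond}, and set $M=2^{t(\ell+1)}$. Section~\ref{sec:folklore} supplies the matching circuit.

\begin{corollary}[Optimal Query Length]\label{cor:length}
Fix $\varepsilon\in(0,2)$. If a circuit with $t$ parallel Boolean queries of length $\ell$ synthesizes all $N\times N$ unitaries with error $\varepsilon$, then
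\[
t(\ell+1)\log2\ \ge\ \Big(\frac{1-\varepsilon/2}{280}\Big)^2N^2-\log N-1 .
\]
In particular, the least possible length of a single query is $\Theta(N^2)=\Theta(4^n)$.
\end{corollary}

For queries of polynomial length, the corollary demands $4^n/\mathrm{poly}(n)$ parallel queries. On the other hand, $O(4^n)$ classical queries of length $O(n)$ suffice to read the string $s$ one bit at a time. Without adaptivity, then, superposition access saves at most a factor polynomial in $n$.

\subsubsection{The Effect of a Second Query}

The situation changes as soon as one query can follow another. A two-query circuit applies $W_2D(\phi)W_1D(\chi)R$, where $W_1$ is a unitary on $\cH$ and $W_2:\cH\to\C^N\otimes\cJ$ is an isometry. Fix a unit vector $z_0\in\cJ$ as part of the circuit. The circuit implements $U$ \emph{cleanly with error $\varepsilon$} when
\[
\norm{W_2D(\phi)W_1D(\chi)R-U\otimes z_0}\le\varepsilon .
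\]
This implies diamond-norm error at most $2\varepsilon$.

\begin{theorem}[Two Clean Queries]\label{thm:two}
Let $\varepsilon\in(0,1/2]$.
\begin{enumerate}
\item There is a circuit with two Boolean queries of length $O(N\log(1/\varepsilon))$ that implements every $N\times N$ unitary cleanly with error $\varepsilon$.
\item If a two-query circuit with $M$ addresses implements every $N\times N$ unitary cleanly with error $\varepsilon$, then $1+\log(2M)\ge(1-\varepsilon)^2N/4$.
\end{enumerate}
\end{theorem}

At constant error, the optimal length for two clean queries is therefore $\Theta(N)$. The proof is in Section~\ref{sec:two}.

\subsubsection{Comparison with the Bound of Lombardi, Ma, and Wright}

The closest earlier result is the one-query lower bound of~\cite{LMW24}. It also permits an unlimited workspace and parallel queries, and it gives $\ell=\Omega(N)$. The method is to reweight the addresses, relax the maximum over oracles to a spectral norm, and apply a matrix concentration inequality. We use the same relaxation. Our contribution is the estimate for the norm, which raises $\Omega(N)$ to the optimal $\Omega(N^2)$.

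The theorem of~\cite{LMW24} is stronger in one respect. It applies to a state-distinguishing game, which is an easier task than synthesis. Our proof uses the quantum output of the circuit, and it does not improve their bound for the game.

\subsubsection{Other Related Work}

Dong, Lombardi, and Ma~\cite{DLM26} prove one-query lower bounds for structured families, such as permutations. Mantri~\cite{Man26} studies a distinguishing problem in which a coherent query may follow adaptive classical queries.

For programmable processors, which receive a program state and make no query, Yang, Renner, and Chiribella~\cite{YRC20} show that order $N^2$ program qubits are needed at small error. That model does not cover an oracle that acts on the input.

The circuit of~\cite{NSY26} makes three phase queries on $O(N\log\log(N/\varepsilon))$ qubits, or six Boolean queries. Part~1 of Theorem~\ref{thm:two} borrows its encoding of a state as a linear function of a Gaussian vector. Their circuit also has small depth, whereas we make no claim about gates. Part~2 is a short adaptation of the method of~\cite{LMW24}.

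\begin{remark}[Scope]
We do not determine how the optimal lengths depend on $\varepsilon$. Nor do we rule out two queries of polynomial length when the final state of the workspace may depend on $U$.
\end{remark}

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:main} states the Gaussian norm bound, deduces Theorem~\ref{thm:one}, and reduces the bound to two operator norms. Section~\ref{sec:norms} estimates these norms. Section~\ref{sec:two} treats two queries, and Appendix~\ref{app:moment} proves the moment inequality used in the reduction.

\section{Preliminaries}\label{sec:prelim}

After fixing notation, we recall some facts about symmetric tensors and the symmetric group. We then compare Haar and Gaussian matrices.

\subsection{Notation and Conventions}

Hilbert spaces are complex and, outside the appendix, finite-dimensional. Inner products are conjugate-linear in the first argument, and $\{e_i\}$ is the standard basis. We write $\norm\cdot$ for the Euclidean and spectral norms, $\fnorm\cdot$ for the Frobenius norm, and $\ple$ for the semidefinite order. The partial trace over the last tensor factor is $\tr_{\rm last}$. An operator on some factors of a tensor product acts as the identity on the others.

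Logarithms are natural unless a base is shown, and $C$ is an absolute constant. A standard complex Gaussian $g$ has $\E\abs g^2=1$. The letter $G$ denotes an $N\times N$ matrix of independent standard complex Gaussians.

We use the following form of the matrix Khintchine inequality~\cite[Sec.~4.1]{Tro15}. A centered $d_1\times d_2$ matrix $X$ with jointly Gaussian entries satisfies
\begin{equation}\label{eq:nck}
\E\norm X^2\le2\big(1+\log(d_1+d_2)\big)\max\big\{\norm{\E XX^*},\norm{\E X^*X}\big\}.
\end{equation}

\subsection{Facts about Symmetric Tensors}

The symmetric group $S_K$ acts on a $K$-fold tensor power by permuting the factors. For $T\subset\{1,\dots,K\}$, let $\Pi_T$ be the average of the permutations of $T$. This is an orthogonal projector, and $\Pi_\emptyset=I$. For $j\notin T$, a decomposition into cosets gives
\begin{equation}\label{eq:coset}
(\abs T+1)\,\Pi_{T\cup\{j\}}=\Big(I+\sum\nolimits_{i\in T}(i\ j)\Big)\Pi_T ,
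\end{equation}
where $(i\ j)$ is a transposition.

Let $\cE$ have orthonormal basis $\{e_\alpha\}$, and let $\Sym^k\subset\cE^{\otimes k}$ be the space of symmetric tensors. The \emph{creation} and \emph{annihilation} operators act on $\xi\in\Sym^k$ by
\begin{equation}\label{eq:ladder}
a_\alpha^*\xi:=\sqrt{k+1}\;\Pi_{\{1,\dots,k+1\}}(\xi\otimes e_\alpha)
\quad\text{and}\quad
a_\alpha\xi:=\sqrt k\,(I\otimes e_\alpha^*)\xi .
\end{equation}
They are adjoint to each other. They satisfy $[a_\alpha,a_\beta]=0$ and $[a_\alpha,a_\beta^*]=\delta_{\alpha\beta}I$.

\subsection{Facts about the Symmetric Group}\label{sec:group}

The \emph{Jucys--Murphy elements}~\cite{Juc74,Mur81} of the group algebra $\C[S_K]$ are
\[
X_j:=\sum\nolimits_{i<j}(i\ j)\quad\text{for }j=1,\dots,K .
\]
We need three standard facts. See~\cite{OV96} for the action of the $X_j$ on tableaux, and~\cite{FH91} for Schur--Weyl duality and Pieri's rule.
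\begin{enumerate}
\item[(F1)] The $X_j$ are self-adjoint, and they commute. The transposition $s_j:=(j\ \,j{+}1)$ commutes with $X_i$ for $i\notin\{j,j+1\}$, and $s_jX_{j+1}=X_js_j+1$.
\item[(F2)] The space $(\C^N)^{\otimes K}$ is an orthogonal sum of irreducible representations of $S_K$ whose Young diagrams have at most $N$ rows. Each has an orthonormal basis indexed by standard tableaux. On a basis vector, $X_j$ acts as the \emph{content} (column index minus row index) of the box that holds $j$. In particular, every eigenvalue of $X_j$ on this space is at least $1-N$.
\item[(F3)] Let $T$ consist of the $m$ largest letters. If two letters of $T$ lie in one column of a tableau, then $\Pi_T$ annihilates the corresponding basis vector.
\end{enumerate}
Fact (F3) is Pieri's rule: a skew representation contains an invariant vector only if no two of its boxes share a column.

\subsection{From Haar Matrices to Gaussian Matrices}

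Let $\Psi$ be a seminorm on $N\times N$ matrices, and let $U$ be Haar distributed. Then
\begin{equation}\label{eq:haar}
\E\Psi(U)^2\le\frac2N\,\E\Psi(G)^2 .
\end{equation}
We recall the standard argument. In the polar decomposition $G=U\abs G$, the factor $U$ is Haar distributed and independent of $\abs G$. Unitary invariance gives $\E\abs G=\gamma I$ for a scalar $\gamma$, so $\E[G\mid U]=\gamma U$. We have $\E\tr\abs G^2=N^2$ and $\E\tr\abs G^4=2N^3$. H\"older's inequality yields $N^6\le(\gamma N)^2\cdot2N^3$, so $\gamma^2\ge N/2$. Now apply Jensen's inequality.

\section{A Gaussian Matrix Built from an Orthonormal Family}\label{sec:main}

This section introduces the random matrix behind Theorem~\ref{thm:one} and bounds its norm.

\subsection{Main Result for the Gaussian Matrix}

Let $v_1,\dots,v_B$ be unit vectors in $\C^N$, and let $w_1,\dots,w_B$ be orthonormal vectors in $\C^N\otimes\cJ$. For each $N\times N$ matrix $A$, define a linear map $Y(A):\cJ\to\C^B$ by
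\begin{equation}\label{eq:Y}
\big(Y(A)z\big)_b:=\ip{w_b}{Av_b\otimes z}.
\end{equation}
The map $Y(A)$ depends linearly on $A$.

\begin{theorem}[Gaussian Norm Bound]\label{thm:gauss}
For every positive integer $p\ge\log B$,
\[
\E\norm{Y(G)}^2\le90\,N\sqrt p+50\,p .
\]
\end{theorem}

The proof appears in Section~\ref{sec:proof}.

\subsection{Discussion}

For $Y=Y(G)$, a direct calculation gives $\E YY^*=I$ and $\E Y^*Y\ple NI$. We may assume $\dim\cJ\le NB$, so~\eqref{eq:nck} yields $\E\norm Y^2\le CN\log(NB)$. The trivial bound $\norm Y\le\fnorm G$ yields $N^2$. Thus the Khintchine estimate stops being informative when $\log B$ reaches order $N$, while Theorem~\ref{thm:gauss} remains informative until $\log B$ reaches order $N^2$.

The shape of the bound resembles Tropp's second-order Khintchine inequality~\cite{Tro18}; see also~\cite{BBvH23}. Those results involve auxiliary parameters that we do not know how to control for arbitrary families $\{v_b\}$ and $\{w_b\}$. We work with the moments directly.

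\subsection{Specialization to One-Query Circuits}\label{sec:special}

\begin{proof}[Proof of Theorem~\ref{thm:one} from Theorem~\ref{thm:gauss}]
For each address $a$, take a singular value decomposition
\[
P_aR=\sum\nolimits_i\sigma_{ai}\,u_{ai}v_{ai}^*,
\]
retaining only the positive singular values. Write $b=(a,i)$. There are $B\le MN$ such pairs, and $\sum_b\sigma_b^2=\fnorm R^2=N$. The projectors $P_a$ have orthogonal ranges, so the vectors $u_b$ are orthonormal. The vectors $w_b:=Wu_b$ are therefore orthonormal as well. Use them to define $Y$ by~\eqref{eq:Y}.

For any oracle $\phi$ and any unit vector $z$, the Cauchy--Schwarz inequality gives
\[
\abs{\tr\big(U^*(I\otimes z^*)WD(\phi)R\big)}^2
=\Big|\sum\nolimits_{b=(a,i)}\phi_a\sigma_b\ip{Uv_b\otimes z}{w_b}\Big|^2
\le N\norm{Y(U)z}^2 .
\]
By~\eqref{eq:fid}, it follows that $\max_\phi F(\phi,U)\le\norm{Y(U)}^2/N$. Set $p=\lceil\log(MN)\rceil$, and apply~\eqref{eq:haar} and Theorem~\ref{thm:gauss}:
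\[
\E\max_\phi F(\phi,U)\le\frac2{N^2}\,\E\norm{Y(G)}^2\le180\,\frac{\sqrt p}N+100\,\frac p{N^2}.
\]
If $p\le N^2$, the right-hand side is at most $280\sqrt p/N$. If $p>N^2$, the theorem holds because $F\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:proof}

There are two steps. We first exchange the random matrix for two families of deterministic operators. We then insert the bounds for their norms from Section~\ref{sec:norms}.

\subsubsection{Removing the Randomness}

Consider a series $Y=\sum_\alpha g_\alpha Y_\alpha$, where the $g_\alpha$ are independent standard complex Gaussians and $Y_\alpha:\cJ\to\C^B$. Define
\begin{align*}
Y_k^+&:=\sum\nolimits_\alpha a_\alpha^*\otimes Y_\alpha\ :\ \Sym^k\otimes\cJ\to\Sym^{k+1}\otimes\C^B,\\
Y_k^-&:=\sum\nolimits_\alpha a_\alpha\otimes Y_\alpha\ :\ \Sym^k\otimes\cJ\to\Sym^{k-1}\otimes\C^B .
\end{align*}

\begin{proposition}[Gaussian Moment Inequality]\label{prop:moment}
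For every positive integer $p$,
\[
\big(\E\norm Y^{2p}\big)^{1/(2p)}\le B^{1/(2p)}\Big(\max_{0\le k<p}\norm{Y_k^+}+\max_{1\le k\le p}\norm{Y_k^-}\Big).
\]
\end{proposition}

This follows from the Fock-space model of Gaussian variables; see Appendix~\ref{app:moment}. We apply it with $\cE=\C^N\otimes\C^N$, with $\alpha=(y,x)$ ranging over the entries of $G$, and with
\begin{equation}\label{eq:coef}
(Y_{yx}z)_b=v_b(x)\ip{w_b}{e_y\otimes z},
\end{equation}
where $v_b(x)$ is the $x$th entry of $v_b$.

\subsubsection{The Creation Norm and the Annihilation Norm}

For the coefficients~\eqref{eq:coef}, Lemmas~\ref{lem:ann} and~\ref{lem:cre} state that
\[
\norm{Y_k^-}^2\le k
\quad\text{and}\quad
\norm{Y_k^+}^2\le6\e N\sqrt{k+1}+8k .
\]
Since $p\ge\log B$, we have $B^{1/p}\le\e$. Jensen's inequality and Proposition~\ref{prop:moment} now give
\[
\E\norm{Y(G)}^2\le2\e\big(6\e N\sqrt p+8p+p\big)\le90\,N\sqrt p+50\,p .
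\]
This proves Theorem~\ref{thm:gauss}.\qed

\section{Computing the Creation Norm and the Annihilation Norm}\label{sec:norms}

Each copy of $\cE=\C^N\otimes\C^N$ has a \emph{row factor}, indexed by $y$, and a \emph{column factor}, indexed by $x$. We work in $\cE^{\otimes k}\otimes\C^N$, and we regard the last factor as row factor number $k+1$.

Given $\Xi\in\Sym^k\otimes\cJ$, let $\xi_{b,y}\in\Sym^k$ be the result of applying the functional $z\mapsto\ip{w_b}{e_y\otimes z}$ to the factor $\cJ$. Set
\[
\xi_b:=\sum\nolimits_y\xi_{b,y}\otimes e_y\in\Sym^k\otimes\C^N .
\]
By~\eqref{eq:coef}, the $b$th components of the two images of $\Xi$ are
\begin{equation}\label{eq:comp}
(Y_k^+\Xi)_b=\sum\nolimits_{y,x}v_b(x)\,a_{yx}^*\xi_{b,y}
\quad\text{and}\quad
(Y_k^-\Xi)_b=\sum\nolimits_{y,x}v_b(x)\,a_{yx}\xi_{b,y}.
\end{equation}

\subsection{Summing over an Orthonormal Family}

The orthonormality of the $w_b$ enters only through the next lemma.

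\begin{lemma}[Bessel Bound]\label{lem:bessel}
For every positive-semidefinite operator $H$ on $\cE^{\otimes k}\otimes\C^N$,
\[
\sum\nolimits_b\ip{\xi_b}{H\xi_b}\le\norm{\tr_{\rm last}H}\cdot\norm\Xi^2 .
\]
\end{lemma}

\begin{proof}
Put $\omega:=\sum_ye_y\otimes e_y$. Reorder the factors of $\Xi\otimes\omega$ to obtain a vector $\Theta$ in $(\cE^{\otimes k}\otimes\C^N)\otimes(\C^N\otimes\cJ)$. Then $\xi_b=(I\otimes w_b^*)\Theta$. Since $\sum_bw_bw_b^*\ple I$,
\[
\sum\nolimits_b\ip{\xi_b}{H\xi_b}
=\Big\langle\Theta,\Big(H\otimes\sum\nolimits_bw_bw_b^*\Big)\Theta\Big\rangle
\le\ip\Theta{(H\otimes I)\Theta}
=\ip\Xi{(\tr_{\rm last}H\otimes I)\Xi}.\qedhere
\]
\end{proof}

To use the lemma, we must bound the squared norm of each component in~\eqref{eq:comp} by a quadratic form in $\xi_b$ that does not depend on $v_b$. For annihilation, this is immediate.

\begin{lemma}[Annihilation Norm]\label{lem:ann}
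For $k\ge1$, we have $\norm{Y_k^-}^2\le k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ladder} and~\eqref{eq:comp}, we obtain $(Y_k^-\Xi)_b$ from $\sqrt k\,\xi_b$ by applying $\omega^*$ to row factors $k$ and $k+1$, and applying a functional of norm one to column factor $k$. Therefore $\norm{(Y_k^-\Xi)_b}^2\le k\ip{\xi_b}{H\xi_b}$, where $H=\omega\omega^*$ acts on those two row factors. We have $\tr_{\rm last}H=I$, and Lemma~\ref{lem:bessel} finishes the proof.
\end{proof}

\subsection{A Semidefinite Bound for All Symmetrizers}

For creation, the vector $v_b$ will select a subset of the row factors, and the new row factor will be symmetrized with that subset. We therefore need one operator that dominates all of these symmetrizers and has a small partial trace. This is the central step of the paper.

In this subsection and the next, operators act on $(\C^N)^{\otimes(k+1)}$. Define
\[
Z:=X_{k+1}=\sum\nolimits_{i\le k}(i\ \,k{+}1)
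\quad\text{and}\quad
L:=\sqrt{k+1}.
\]
Define a positive function $\beta$ on $(-N,\infty)$ by
\begin{equation}\label{eq:beta}
\frac1{\beta(t)}:=\frac12\left[\frac L{\e\,(t^2+L^2)}+\frac1{t+N}\right].
\end{equation}
By (F2), the spectrum of $Z$ lies in the domain of $\beta$.

\begin{lemma}[Symmetrizer Bound]\label{lem:dom}
For every set $T\subset\{1,\dots,k+1\}$ that contains $k+1$,
\[
\abs T\,\Pi_T\ple\beta(Z).
\]
\end{lemma}

\begin{proof}
The operator $Z$ commutes with $S_k$. After conjugating by a permutation, we may assume that $T$ consists of the $m$ largest letters. Write $\Pi=\Pi_T$.

We begin with a resolvent identity, of a kind familiar from the degenerate affine Hecke algebra. Let $\zeta\in\C$ lie outside the spectra of the $X_j$, and put $r_j:=(\zeta-X_j)^{-1}$. We claim that
\begin{equation}\label{eq:res}
\Pi+m\,\Pi(\zeta-Z)^{-1}\Pi=\Pi\Big[\prod\nolimits_{j\in T}(I+r_j)\Big]\Pi .
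\end{equation}
Fact (F1) gives $s_j(\zeta-X_{j+1})=(\zeta-X_j)s_j-I$. Multiply by $r_j$ on the left and by $r_{j+1}$ on the right to obtain
\[
s_jr_{j+1}=r_js_j+r_jr_{j+1}.
\]
Let $E_j:=\prod_{i=j+1}^{k+1}(I+r_i)$. Suppose that $j$ and $j+1$ both belong to $T$. Then $\Pi s_j=s_j\Pi=\Pi$, and $s_j$ commutes with $E_{j+1}$. Hence
\[
\Pi r_{j+1}E_{j+1}\Pi=\Pi s_jr_{j+1}E_{j+1}\Pi=\Pi r_j(I+r_{j+1})E_{j+1}\Pi=\Pi r_jE_j\Pi .
\]
It follows that $\Pi r_jE_j\Pi=\Pi r_{k+1}\Pi$ for all $j\in T$. The telescoping identity $\prod_{j\in T}(I+r_j)=I+\sum_{j\in T}r_jE_j$ now proves~\eqref{eq:res}.

Next, we examine the product in~\eqref{eq:res}. By (F2), it is diagonal in the tableau basis. Its eigenvalues are
\begin{equation}\label{eq:eig}
\prod_{j\in T}\frac{\zeta-c_j+1}{\zeta-c_j},
\end{equation}
where $c_j$ is the content of the box that holds $j$. By (F3), the compression by $\Pi$ involves only those tableaux in which the letters of $T$ occupy distinct columns. A box with content $c\le0$ lies in row $1+\abs c$ or below, so its column has at least $1+\abs c$ boxes. The diagram has $k+1$ boxes in total. For the tableaux that matter, we conclude that
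\begin{equation}\label{eq:columns}
\sum_{j\in T:\ c_j\le0}(1+\abs{c_j})\le k+1=L^2 .
\end{equation}

We use~\eqref{eq:res} at two points. First, take $\zeta=\mathrm iL$. The squared modulus of a factor in~\eqref{eq:eig} is
\[
\frac{(c-1)^2+L^2}{c^2+L^2}=1+\frac{1-2c}{c^2+L^2}.
\]
This is at most $1$ when $c\ge1$, and at most $\exp(2(1+\abs c)/L^2)$ when $c\le0$. By~\eqref{eq:columns}, the right-hand side of~\eqref{eq:res} has norm at most $\e$. The skew-Hermitian part of the left-hand side then has norm at most $\e$, which means that
\begin{equation}\label{eq:first}
m\,\Pi\,L(Z^2+L^2)^{-1}\,\Pi\ple\e\,\Pi .
\end{equation}

Second, take $\zeta=-N$. Each factor in~\eqref{eq:eig} equals $(N+c-1)/(N+c)$, which is nonnegative because $c\ge1-N$. The right-hand side of~\eqref{eq:res} is thus positive semidefinite, and
\begin{equation}\label{eq:second}
m\,\Pi(Z+N)^{-1}\Pi\ple\Pi .
\end{equation}

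Together, \eqref{eq:beta}, \eqref{eq:first}, and~\eqref{eq:second} give $m\,\Pi\beta(Z)^{-1}\Pi\ple\Pi$. In other words, $\sqrt m\,\beta(Z)^{-1/2}\Pi$ is a contraction. Its adjoint is also a contraction, so $m\,\beta(Z)^{-1/2}\Pi\beta(Z)^{-1/2}\ple I$. This is the assertion.
\end{proof}

\subsection{The Partial Trace of the Dominating Operator}

The next calculation is a form of the fact that Kerov's transition measure of a diagram with $k$ boxes has variance $k$. We use Biane's description of that measure through a conditional expectation~\cite{Bia98}.

\begin{lemma}[Partial Trace Bound]\label{lem:trace}
We have $\tr_{\rm last}\beta(Z)\ple(6\e NL+8k)\,I$.
\end{lemma}

\begin{proof}
Let $\mathcal R:\C[S_{k+1}]\to\C[S_k]$ delete every permutation that moves $k+1$. This map is positive, since it is the compression of the regular representation to $\ell_2(S_k)$. For $u\in\C[S_{k+1}]$, we claim the operator identity
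\begin{equation}\label{eq:ptrace}
\tr_{\rm last}u=\mathcal R\big(u\,(N+X_{k+1})\big)\quad\text{on }(\C^N)^{\otimes k}.
\end{equation}
It suffices to check permutations. If $u=\pi\in S_k$, both sides equal $N\pi$. Otherwise $u=\pi\cdot(i\ \,k{+}1)$ for some $\pi\in S_k$ and $i\le k$, and both sides equal $\pi$.

Define $h(t):=t^2/(t+N)$ for $t>-N$, and $h(t):=0$ otherwise. In the group algebra, $h(X_{k+1})(N+X_{k+1})\ple X_{k+1}^2$. Furthermore, $\mathcal R(X_{k+1}^2)=k$, because $(i\ \,k{+}1)(j\ \,k{+}1)$ fixes $k+1$ only when $i=j$. Thus~\eqref{eq:ptrace} gives
\[
\tr_{\rm last}h(Z)\ple kI .
\]

It remains to compare $\beta$ with $h$. For $-N<t\le N$, we have $t^2\le2Nh(t)$, so
\[
\beta(t)\le\frac{2\e(t^2+L^2)}L\le2\e L+\frac{4\e N}L\,h(t).
\]
For $t>N$, we have $\beta(t)\le2(t+N)\le8h(t)$. Consequently,
\[
\tr_{\rm last}\beta(Z)\ple\Big[2\e NL+\Big(\frac{4\e N}L+8\Big)k\Big]I\ple(6\e NL+8k)\,I .\qedhere
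\]
\end{proof}

\subsection{The Creation Norm}

\begin{lemma}[Creation Norm]\label{lem:cre}
For $k\ge0$, we have $\norm{Y_k^+}^2\le6\e N\sqrt{k+1}+8k$.
\end{lemma}

\begin{proof}
Fix $b$, and abbreviate $\xi=\xi_b$ and $v=v_b$. By~\eqref{eq:ladder} and~\eqref{eq:comp}, the component $(Y_k^+\Xi)_b$ is $\sqrt{k+1}$ times the symmetrization of $\xi\otimes v\in\cE^{\otimes(k+1)}$. This tensor is already symmetric in the first $k$ copies of $\cE$, so~\eqref{eq:coset} gives
\[
\norm{(Y_k^+\Xi)_b}^2=\Big\langle\xi\otimes v,\Big(I+\sum\nolimits_{i\le k}(i\ \,k{+}1)\Big)(\xi\otimes v)\Big\rangle .
\]
A transposition of two copies of $\cE$ exchanges both the row factors and the column factors. Compressing the column exchange by the vector $v$ in position $k+1$ leaves the projector $Q_i:=vv^*$ on column factor $i$. Hence
\begin{equation}\label{eq:form}
\norm{(Y_k^+\Xi)_b}^2=\Big\langle\xi,\Big(I+\sum\nolimits_{i\le k}(i\ \,k{+}1)^{\rm row}\,Q_i\Big)\xi\Big\rangle ,
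\end{equation}
where the superscript indicates an action on the row factors alone.

For $S\subset\{1,\dots,k\}$, let $Q_S$ be the product of the $Q_i$ for $i\in S$ and the $I-Q_i$ for $i\notin S$. These projectors are mutually orthogonal, they sum to $I$, and they commute with all operators on the row factors.

Put $\xi^S:=Q_S\xi$. Permuting the copies of $\cE$ indexed by $S$ fixes $\xi$ and commutes with $Q_S$, so it fixes $\xi^S$. Permuting only the column factors indexed by $S$ also fixes $\xi^S$, because each of them is in the state $v$. It follows that $\Pi_S^{\rm row}\xi^S=\xi^S$. Starting from~\eqref{eq:form}, apply~\eqref{eq:coset} and then Lemma~\ref{lem:dom}:
\begin{align*}
\norm{(Y_k^+\Xi)_b}^2
&=\sum\nolimits_S\Big\langle\xi^S,\Big(I+\sum\nolimits_{i\in S}(i\ \,k{+}1)^{\rm row}\Big)\xi^S\Big\rangle\\
&=\sum\nolimits_S(\abs S+1)\ip{\xi^S}{\Pi^{\rm row}_{S\cup\{k+1\}}\xi^S}\\
&\le\sum\nolimits_S\ip{\xi^S}{\beta(Z)^{\rm row}\xi^S}
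=\ip\xi{\beta(Z)^{\rm row}\xi}.
\end{align*}
The operator $\beta(Z)^{\rm row}$ does not depend on $b$. Sum over $b$, and invoke Lemmas~\ref{lem:bessel} and~\ref{lem:trace}.
\end{proof}

\section{Circuits with Two Queries}\label{sec:two}

We now prove Theorem~\ref{thm:two}.

\subsection{The Upper Bound}

A unitary preserves the Gaussian measure on $\C^N$. After discretization, it therefore acts approximately as a permutation, and a permutation costs two queries.

\subsubsection{Discretizing a Gaussian Vector}

Let $q\ge4$ be a power of two, and let $\eta$ be a centered real Gaussian with variance $1/2$. Divide the line into $q$ intervals of equal probability. Let $\bar\eta$ be the conditional mean of $\eta$ on its interval, and set $\delta^2:=2\E(\eta-\bar\eta)^2<1$.

We have $\delta^2\le Cq^{-1/2}$. Indeed, Markov's inequality for $\eta^4$ shows that the bounded intervals have total length at most $Cq^{1/4}$. Each has probability $1/q$, so together they contribute at most $Cq^{-1/2}$. By Cauchy--Schwarz, the two unbounded intervals contribute at most $C(\E\eta^4/q)^{1/2}$.

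Let $g$ be a standard complex Gaussian vector in $\C^N$. Apply the map $\eta\mapsto\bar\eta/\sqrt{1-\delta^2}$ to its $2N$ real coordinates, and call the result $Q(g)$. This vector is uniformly distributed over $s:=q^{2N}$ points $v_1,\dots,v_s$. Its coordinates are independent and centered, so
\[
\E Q(g)Q(g)^*=I
\quad\text{and}\quad
\E(g-Q(g))(g-Q(g))^*=\big(2-2\sqrt{1-\delta^2}\big)I\ple2\delta^2I .
\]
Given $U$, let $p_{ab}$ be the probability that $Q(g)=v_a$ and $Q(Ug)=v_b$. Both marginals are uniform because $Ug$ is again a standard Gaussian vector. For every unit vector $\psi$, the triangle inequality in $L_2$ gives
\begin{equation}\label{eq:coupling}
\sum\nolimits_{a,b}p_{ab}\abs{\ip{v_b-Uv_a}{\psi}}^2\le8\delta^2 .
\end{equation}

\subsubsection{Rounding to a Permutation}

The matrix $(qs^2p_{ab})$ has all row and column sums equal to the integer $qs$. By the integrality theorem for network flows, we can round each entry up or down while preserving these sums. This produces nonnegative integers $n_{ab}\le qs^2p_{ab}+1$.

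Let $\cX:=\{1,\dots,s\}\times\{1,\dots,qs\}$, and write $v_x:=v_a$ for $x=(a,i)$. Choose a permutation $\pi$ of $\cX$ that sends exactly $n_{ab}$ points with first coordinate $a$ to points with first coordinate $b$. Let $P_\pi e_x:=e_{\pi(x)}$, and define
\[
V\psi:=\abs\cX^{-1/2}\sum\nolimits_{x\in\cX}\ip{v_x}\psi\,e_x .
\]
The map $V$ is an isometry that does not depend on $U$. For a unit vector $\psi$,
\[
\norm{P_\pi V\psi-VU\psi}^2
=\sum_{a,b}\frac{n_{ab}}{qs^2}\abs{\ip{v_b-Uv_a}{U\psi}}^2
\le8\delta^2+\frac4q .
\]
Here we used~\eqref{eq:coupling} and the bound $\sum_{a,b}\abs{\ip{v_b-Uv_a}{U\psi}}^2\le4s^2$. With $q$ of order $\varepsilon^{-4}$, we obtain $\norm{P_\pi V-VU}\le\varepsilon$.

\subsubsection{The Circuit}

Identify $\cX$ with the strings of $(4N+1)\log_2q$ bits. Define the oracle by
\[
f(0,x,y):=\pi(x)\cdot y\bmod2
\quad\text{and}\quad
f(1,x,y):=\pi^{-1}(x)\cdot y\bmod2 .
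\]
Prepare the answer qubit in the state $|-\rangle$, and conjugate a query by Hadamard gates on $y$. According to the first argument of $f$, this adds $\pi(x)$ or $\pi^{-1}(x)$ to $y$, bit by bit. Two queries thus carry out the standard sequence
\[
|x,0\rangle\mapsto|x,\pi(x)\rangle\mapsto|0,\pi(x)\rangle ,
\]
which becomes a clean implementation of $P_\pi$ after a swap.

The circuit applies a fixed unitary extension of $V$, then $P_\pi$, and then the inverse of that extension. Its clean error equals $\norm{P_\pi V-VU}\le\varepsilon$. The query length is $2(4N+1)\log_2q+1=O(N\log(1/\varepsilon))$.\qed

\subsection{The Lower Bound}

Let $K:=(I\otimes z_0^*)W_2$, and put $A(\phi,\chi):=KD(\phi)W_1D(\chi)R$. If the circuit implements $U$ cleanly with error $\varepsilon$, then $\norm{A(\phi,\chi)-U}\le\varepsilon$. The seminorm
\[
\Psi(H):=\max_{\phi,\chi}\abs{\tr\big(H^*A(\phi,\chi)\big)}
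\]
therefore satisfies $\Psi(U)\ge(1-\varepsilon)N$ for every unitary $U$.

Introduce the weights $\mu_a:=\fnorm{KP_a}$ and $\nu_c:=\fnorm{P_cR}$. Then $\sum_a\mu_a^2\le N$ and $\sum_c\nu_c^2=N$. Omitting indices of weight zero, define a Gaussian matrix $X$ by
\[
X_{ac}:=\frac{\tr(G^*KP_aW_1P_cR)}{\mu_a\nu_c}.
\]
Since $\tr(G^*A(\phi,\chi))=\sum_{a,c}\phi_a\mu_aX_{ac}\chi_c\nu_c$, we have $\Psi(G)\le N\norm X$.

To bound the variance of $X$, fix a unit vector $u$ and set $R_u:=\sum_cu_cP_cR/\nu_c$. Then $\fnorm{R_u}=1$, and
\[
\E\norm{Xu}^2=\sum\nolimits_a\frac{\fnorm{KP_aW_1R_u}^2}{\mu_a^2}\le\sum\nolimits_a\fnorm{P_aW_1R_u}^2=1 .
\]
Thus $\E X^*X\ple I$. Exchanging the roles of $R$ and $K^*$ gives $\E XX^*\ple I$. By~\eqref{eq:haar} and~\eqref{eq:nck},
\[
(1-\varepsilon)^2N^2\le\E\Psi(U)^2\le2N\,\E\norm X^2\le4N\big(1+\log(2M)\big).
\]
This completes the proof of Theorem~\ref{thm:two}.\qed

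\appendix

\section{The Gaussian Moment Inequality}\label{app:moment}

\subsection{Background}

The representation of Gaussian variables by creation and annihilation operators is classical; see~\cite[Ch.~13]{Jan97}. Bounding the two parts of a series separately is a standard route to Khintchine inequalities in operator space theory~\cite[Ch.~9]{Pis03}. We claim no novelty for Proposition~\ref{prop:moment}, and we include its proof for completeness.

\subsection{Proof of Proposition~\ref{prop:moment}}

Let $\cF$ be the algebraic direct sum of the spaces $\Sym^k$ for $k\ge0$. Let $\Omega$ be the unit vector $1\otimes1\in\Sym^0\otimes\Sym^0$. On $\cF\otimes\cF$, define
\[
\gamma_\alpha:=a_\alpha^*\otimes I+I\otimes a_\alpha .
\]
The commutation relations imply that all the operators $\gamma_\alpha$ and $\gamma_\beta^*$ commute. For a polynomial $P$ in these operators,
\[
\ip\Omega{\gamma_\alpha P\,\Omega}=\ip\Omega{[I\otimes a_\alpha,P]\,\Omega}=\Big\langle\Omega,\frac{\partial P}{\partial\gamma_\alpha^*}\,\Omega\Big\rangle .
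\]
The same identity holds with $\gamma_\alpha$ and $\gamma_\alpha^*$ exchanged. These are the integration-by-parts rules for independent standard complex Gaussians, and they determine all moments by induction on the degree. With $\widehat Y:=\sum_\alpha\gamma_\alpha\otimes Y_\alpha$, we conclude that
\[
\E\norm Y^{2p}\le\E\tr(YY^*)^p=\sum_{b=1}^B\ip{\Omega\otimes e_b}{(\widehat Y\widehat Y^*)^p\,(\Omega\otimes e_b)}.
\]

Assign degree $k+l$ to $\Sym^k\otimes\Sym^l$. In the expansion of the product, each of the $2p$ factors changes the degree by one. A term contributes only if it starts and ends at degree zero, so its degree never exceeds $p$. We may therefore replace $\widehat Y$ by its compression to degrees at most $p$.

The compression is a sum of two operators. The first is an orthogonal direct sum of copies of $Y_k^+$ with $0\le k<p$. The second is an orthogonal direct sum of copies of $Y_l^-$ with $1\le l\le p$. Each of the $B$ summands above is thus at most
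\[
\Big(\max_{0\le k<p}\norm{Y_k^+}+\max_{1\le l\le p}\norm{Y_l^-}\Big)^{2p}.
\]
Sum over $b$, and take the $(2p)$th root.\qed

\end{document}
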